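\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NTP}{\mathrm{NTP}_2}

\title{On definably amenable groups in expansions of stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

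\begin{document}
\maketitle

\noindent ABSTRACT. {\small We give a short proof of a theorem of Wang: if a stable theory controls algebraic closure in an NIP theory, then the connected component of a definably amenable group maps definably to a group of the stable theory, with a kernel that the stable sorts do not see. The proof uses neither a group configuration nor a stabilizer theorem. Instead, Schlichting's argument on commensurable subgroups makes the group act directly on a stable type. An elementary measure argument then removes the NIP hypothesis. In particular, Wang's structure theorem for definably amenable groups in algebraically bounded perfect $\NTP$ fields holds with no assumption on the Galois group.}

\section{Introduction}

A recurring problem in the model theory of fields is to decide how far a definable group $G$ is from being algebraic. In algebraically closed fields there is no difference, by the Weil--Hrushovski theorem. Hrushovski and Pillay \cite{HP94} compared definable and algebraic groups over local and pseudofinite fields, and a two-step method has been standard since their work. First, the group configuration theorem produces an algebraic group $H$. Then a stabilizer in $G\times H$ provides the graph of a homomorphism. This method is used in \cite{BMW15} for simple theories with a stable reduct, and in \cite{MOS20} for $\NTP$ fields.

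Wang \cite{Wan24} extended it to groups with imaginary coordinates, and to an arbitrary superstable theory in place of algebraically closed fields. Both steps are delicate there. The proof of the group configuration theorem is redone so that all points stay in the given structure. The homomorphism then comes from the stabilizer theorem of \cite{MOS20}, whose hypotheses are checked using the theory of forking in $\NTP$.

In this paper we prove Wang's theorem without either step. Following \cite{Wan24}, a definable set $X$ is \emph{blind} to a family of sorts $\cS$ if every definable correspondence with finite non-empty values, from $X$ to a sort of $\cS$, has finite image. A type-definable set is blind to $\cS$ if some definable superset is. A group is \emph{definably amenable} if it carries a left-invariant Keisler measure.

Section 2 sets up the tools, and Section 3 proves the main theorem.

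\begin{theo}[{\cite[Theorem 1.3]{Wan24} for superstable $T_0$}]\label{main}
Let $\cL_0\subseteq\cL_1$ be languages, and let $T_0$ be a stable $\cL_0$-theory which eliminates quantifiers and imaginaries in its sorts $\cS$. Let $N_1$ be a sufficiently saturated model of an NIP $\cL_1$-theory $T_1$. Suppose that the $\cL_0$-structure $K=\cS(N_1)$ is embedded in a model of $T_0$, and that
\begin{enumerate}
\item[\rm(H1)] $\dcl_0(K)=K$;
\item[\rm(H2)] $\acl_1(A)\cap K\subseteq\acl_0(A)$ for all $A\subseteq K$.
\end{enumerate}
Let $G$ be a definably amenable group definable in $N_1$, and let $\pi$ be a definable map from $G$ to a product of sorts of $\cS$, with fibers blind to $\cS$. Then there are a quantifier-free $\cL_0(K)$-definable group $H$ and a definable homomorphism $\rho:G^{00}\to H(K)$ such that $\pi(\ker\rho)$ is finite. In particular, $\ker\rho$ is blind to $\cS$.
\end{theo}

Saturation of $N_1$ is also assumed in the proof in \cite{Wan24}. Without it, (H2) could be made vacuous by naming all elements.

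The idea is as follows. Let $b$ realize a $G^{00}$-invariant global type. Then $G^{00}$ permutes the tuples $\pi(gb)$, which are interalgebraic over $K$ with bounded multiplicities. Schlichting's argument replaces them by one finite tuple whose definable closure over $K$ is invariant. So $G^{00}$ acts on the type of this tuple by $K$-definable bijections, and this action is the homomorphism $\rho$.

Section 4 removes NIP. For this we state (H2) over models:
\begin{enumerate}
\item[(H2$^+$)] $\acl_1(MA)\cap K\subseteq\acl_0((M\cap K)A)$ for all $M\preceq N_1$ and $A\subseteq K$.
\end{enumerate}
This is the same as (H2) when the sorts outside $\cS$ are imaginary sorts over $\cS$. For arbitrary sorts, it follows from (H2) in the cases considered by Wang (Lemma \ref{sorts}).

\begin{theo}\label{general}
In Theorem \ref{main}, let $T_1$ be arbitrary and assume {\rm(H2$^+$)}. Then the conclusion holds with $G^{00}_M$ in place of $G^{00}$, for some small $M\preceq N_1$.
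\end{theo}

Section 5 treats fields. A theory of fields, possibly with more structure and more sorts, is \emph{algebraically bounded} if (H2) holds in all its models for $T_0=\mathrm{ACF}$. The next statement is \cite[Theorem 1.4]{Wan24} when $T$ is NIP, or is $\NTP$ with bounded Galois groups.

\begin{coro}\label{fields}
Let $T$ be an algebraically bounded theory of perfect fields, with field sort $K$. Assume that $T$ is $\NTP$, or that its other sorts are imaginary sorts over $K$. Let $G$ be a definably amenable group in a sufficiently saturated model $N$, with a definable map to some $K^n$ whose fibers are blind to $K$. Then there are an algebraic group $H$ over $K(N)$ and an $N$-definable homomorphism $G^{00}_N\to H$ whose kernel is blind to $K$.
\end{coro}

Several of the ideas we use are borrowed. Lemma \ref{closure} is the theorem of Schlichting \cite{Sch80} and Bergman--Lenstra \cite{BL89}, stated for definably closed sets. Its proof follows Wagner's \cite[Theorem 4.2.4]{Wag00}, and a version for fields is due to Ben Yaacov and Wagner \cite{BW20}. Groups of germs come from Hrushovski's work on group chunks and configurations; see \cite{Pil96}, and \cite{HR19,MuW25} for homomorphisms built from definable generic types. The minimization in Section 4 is modelled on the arguments of Sanders \cite{San10} and Massicot--Wagner \cite{MW15}. Along the way it reproves, for suitable $M$, the equality $G^{00}_M=G^{000}_M$ of \cite{HKP22}. What we add is the use of these arguments to construct $\rho$ directly. Beyond basic model theory, the proof of Theorem \ref{main} quotes only Facts \ref{envelope} and \ref{generic}, versions of which Wang's proof also needs.

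\medskip
The hypotheses above concern types of finite tuples, and the conclusions involve few parameters. So we may take $N_1$ to be a monster model $\cU$, and we write $G$ for $G(\cU)$. Global types are realized in a larger monster model $\cU'$. By quantifier elimination, $\cS(\cU')$ embeds in a monster model $\cC$ of $T_0$ in which $K$ is small. The subscripts $0$ and $1$ indicate the theory. The letters $M,M',\dots$ denote elementary submodels of $\cU$ of size at most $|\cL_1|+\aleph_0$, over which $G$ and $\pi$ are defined. \emph{In notions relative to $T_0$, we write $M$ for $M\cap K$.}

\section{Free elements, invariant closures and germs}

Until the end of Section 4 we assume (H1) and (H2$^+$). The letters $f$ and $u$ denote $\cU$-definable functions with values in products of sorts of $\cS$. By (H1) and quantifier elimination, composing such a function with a $K$-definable function of $T_0$ gives another one. We identify a stationary type of $T_0$ with its nonforking extension to $\cC$.

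\subsection{Free elements}

\begin{lemma}\label{alg}
If $f$ is an $M$-definable function on $G^k$, then for all $g_1,\dots,g_k\in G(\cU')$ we have $f(g_1,\dots,g_k)\in\acl_0(M,\pi(g_1),\dots,\pi(g_k))$.
\end{lemma}

\begin{proof}
By saturation we may assume $g_i\in G$. The image under $f$ of a product $F_1\times\dots\times F_k$ of fibers of $\pi$ is finite. Indeed, by induction $x\mapsto f(\{x\}\times F_2\times\dots\times F_k)$ is a finite correspondence, and $F_1$ is blind to $\cS$. So $f(g_1,\dots,g_k)\in\acl_1(M,\pi(g_1),\dots,\pi(g_k))$, and (H2$^+$) applies.
\end{proof}

By compactness, there are an integer $n$ and an $\cL_0(K)$-formula $\theta(y,w,z)$ such that
\begin{equation}\label{theta}
\theta\bigl(\pi(b),\pi(x),\pi(x^{-1}b)\bigr)\quad\text{holds for all } b,x\in G(\cU'),
\end{equation}
and such that, in $\cC$, there are at most $n$ solutions $z$ for given $(y,w)$ and at most $n$ solutions $y$ for given $(w,z)$. We fix $n$ and $\theta$.

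\begin{defi}
An element $b\in G(\cU')$ is \emph{free} over $M$ if $\pi(b)$ is independent from $K$ over $M$ in the sense of $T_0$. It is then free over every larger model.
\end{defi}

\begin{lemma}\label{free}
Let $b\in G(\cU')$, and let $f$ be $M$-definable.
\begin{enumerate}
\item The type $\tp_0(f(b)/K)$ is stationary. If $b$ is free over $M$, this type is definable over $M$ and depends only on $\tp_1(b/M)$.
\item If $\tp_1(b/\cU)$ is $M$-invariant, then $b$ is free over $M$.
\item Let $b$ be free over $M$ and $g\in G$. If $f(gb)=f(b)$ and $\pi(gb)\in\acl_0(M,f(gb))$, then $\pi(g)\in\acl_0(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By quantifier elimination, $\tp_0(f(b)/K)$ is finitely satisfiable in $K$, hence stationary. Likewise $\tp_0(f(b)/M)$ is stationary. If $b$ is free, the first type is the nonforking extension of the second, since $f(b)\in\acl_0(M,\pi(b))$.

2. The canonical base of $\tp_0(\pi(b)/K)$ lies in $\dcl_0(K)=K$ and is fixed by $\Aut(\cU/M)$, so it lies in $M$.

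3. By Lemma \ref{alg}, $\pi(gb)\in\acl_0(M,\pi(b))$, and then $\pi(g)=\pi(gb\cdot b^{-1})\in\acl_0(M,\pi(b))$. But $\pi(g)\in K$ is independent from $\pi(b)$ over $M$.
\end{proof}

\subsection{Invariant closures}

\begin{lemma}\label{closure}
Let $X$ be a non-empty set of finite tuples of $\cC$. Suppose there is an integer $k$ such that, for all $a,a'\in X$, the tuple $a'$ has at most $k$ conjugates over $Ka$. Then there is a finite tuple $c\in\dcl_0(KX)$ such that $X\subseteq\acl_0(Kc)$, and such that $\dcl_0(Kc)$ is preserved by every $\sigma\in\Aut(\cC/K)$ with $\sigma(X)=X$.
\end{lemma}

\begin{proof}
For $I\subseteq X$ finite and non-empty, and $a\in X$, let $O_I(a)$ be the set of conjugates of $a$ over $KI$. Let $m$ be the least value of $\max_a|O_I(a)|$ as $I$ varies, and call $I$ \emph{strong} if it attains this value. For strong $I$, let $E_I\subseteq\dcl_0(KI)$ be the definable closure of $K$ together with the codes of those sets $O_I(a)$ that have exactly $m$ elements. Any finite $J\supseteq I$ is strong too, and $|O_J(a)|=m$ forces $O_J(a)=O_I(a)$. Thus $E_J\subseteq E_I$.

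Fix a strong $I$, viewed as a tuple. For $J\supseteq I$, let $C_J$ be the set of conjugates of $I$ over $E_J$. Some $a\in X$ has at most $m$ conjugates over $E_J$, so $|C_J|\leq mk^{|I|}$. Since $K\subseteq E_J\subseteq\dcl_0(KI)$, an automorphism over $K$ fixes $E_J$ pointwise if and only if it sends $I$ to an element of $C_J$. Hence $E_J=\dcl_0(Kc_J)$, where $c_J$ is the code of $C_J$.

The sets $C_J$ grow with $J$, so we can choose $J$ with $C_{J'}=C_J$ for all $J'\supseteq J$. Then $E_J=E_{J\cup I'}\subseteq E_{I'}$ for every strong $I'$. Being the least of the sets $E_{I'}$, the set $E_J$ is preserved by every $\sigma$ as in the statement. Take $c=c_J$.
\end{proof}

\subsection{Germs}

Let $q$ be a stationary type of $T_0$, definable over $M$. Let $\Bir(q)$ be the group of germs at $q$ of $\cC$-definable injections sending $q$ to $q$. We recall the usual consequences of definability of $q$ and elimination of imaginaries. The elements of $\Bir(q)$ which come from a given $M$-definable family of injections are coded by an $M$-type-definable set, which we call a \emph{piece}. Every germ lies in a piece. Products and inverses of pieces are contained in pieces, and equations between products of germs from given pieces are relatively definable over $M$. Finally, if $c$ and $c'$ realize $q|_K$ and are interdefinable over $K$, there is a unique $K$-definable germ in $\Bir(q)$ sending $c$ to $c'$. Its code lies in $K$, by (H1).

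\begin{fact}[Hrushovski \cite{Hru90}; see {\cite[Theorem 5.18]{Poi01}}]\label{envelope}
In a stable theory, a group which is type-definable over a set $B$, in finitely many variables, is a subgroup of a $B$-definable group.
\end{fact}

We identify a type $p\in S_G(M)$ with its set of realizations in $G$.

\begin{defi}
A type $p\in S_G(M)$ is \emph{generating} if $G^{00}_M=p\,p\,p^{-1}p^{-1}$, and $G^{00}_M$ is generated by elements $g$ for which there is $b\in G(\cU')$ such that $b$ and $gb$ both realize $p$ and are free over $M$.
\end{defi}

\begin{prop}\label{germs}
Let $G_1\leq G$ be an $M$-invariant subgroup containing a generating type $p\in S_G(M)$. Let $\rho:G_1\to\Bir(q)$ be a homomorphism whose values are $K$-definable, and which commutes with $\Aut(\cU/M)$. Then $\rho$ restricts to an $M$-definable homomorphism $G^{00}_M\to H(K)$, for some quantifier-free $\cL_0(M)$-definable group $H$.
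\end{prop}

\begin{proof}
By invariance, the germs $\rho(a)$, for $a\models p$, lie in a single piece $P$, and $\rho(a)\in\dcl_1(Ma)$. So $\rho$ agrees on $p$ with an $M$-definable function $f$. By Lemma \ref{free}(1), the type $r=\tp_0(f(b)/K)$ is the same for all free realizations $b$ of $p$, and it is stationary and definable over $M$. It concentrates on $P$.

Let $\Stab(r)=\{h\in\Bir(q): h\cdot r=r\}$. Any $h\in\Stab(r)$ can be written $(hd)d^{-1}$ with $d$ and $hd$ in $P$, so this group lies in a piece. Since $r$ is definable, $\Stab(r)$ is type-definable over $M$. By Fact \ref{envelope} it is a subgroup of an $\cL_0(M)$-definable group $H$, and $H$ is quantifier-free definable by quantifier elimination.

Suppose that $g\in G^{00}_M$, and that $b$ and $gb$ are free realizations of $p$. The equation $f(gy)=\rho(g)f(y)$ holds for all $y\in G$ such that $y$ and $gy$ realize $p$. By compactness it holds for $y=b$, so $\rho(g)\in\Stab(r)$. Such elements generate $G^{00}_M$, hence $\rho(G^{00}_M)\subseteq H(K)$. The graph of $\rho$ on $G^{00}_M$ is
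\[
\bigl\{\bigl(a_1a_2a_3^{-1}a_4^{-1},\ f(a_1)f(a_2)f(a_3)^{-1}f(a_4)^{-1}\bigr): a_1,\dots,a_4\models p\bigr\}.
\]
It is type-definable over $M$, so by compactness $\rho$ agrees on $G^{00}_M$ with an $M$-definable function.
\end{proof}

\section{NIP theories}

\begin{fact}[\cite{HP11}; see {\cite[Fact 3.3]{CS18}}]\label{generic}
If $T_1$ is NIP and $G$ is definably amenable, then for every $M$ there is a global type in $G$ all of whose left translates are $M$-invariant. The stabilizer of any such type is $G^{00}=G^{00}_M$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathfrak p$ be given by Fact \ref{generic}. After a translation, it concentrates on $G^{00}$. Let $b\models\mathfrak p$, and put $X=\{\pi(hb):h\in G^{00}\}$. By \eqref{theta}, this set satisfies the hypothesis of Lemma \ref{closure}. The tuple given by that lemma lies in $\dcl_0(KX)$, so it has the form $u(b)$ for a definable function $u$. Enlarge $M$ so that $u$ is $M$-definable and $\pi(b)\in\acl_0(M,u(b))$. By Lemma \ref{free}, $b$ is free over $M$, and $q=\tp_0(u(b)/K)$ is stationary and definable over $M$.

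Let $g\in G^{00}$. Since $gb\models\mathfrak p$, some $\sigma\in\Aut(\cC/K)$ sends $f(b)$ to $f(gb)$ for all $f$. It sends $\pi(hb)$ to $\pi(hgb)$, so it preserves $X$. Hence $u(b)$ and $u(gb)$ are interdefinable over $K$, and there is a unique $K$-definable germ $\rho(g)\in\Bir(q)$ with
\[
\rho(g)(u(b))=u(gb).
\]
This equation holds for every realization of $\mathfrak p$ in place of $b$. Applying it to $hb$, for $h\in G^{00}$, gives $\rho(g)\rho(h)=\rho(gh)$. As $\mathfrak p$ and $u$ are $M$-invariant, $\rho$ commutes with $\Aut(\cU/M)$.

The type $p=\mathfrak p|_M$ is contained in $G^{00}$ and is generating. Indeed, for $g\in G^{00}$, both $b$ and $gb$ are free realizations of $p$, and $g=(ga)\,a\,a^{-1}a^{-1}$ with $a\models\mathfrak p|_{Mg}$. By Proposition \ref{germs}, $\rho$ is a definable homomorphism $G^{00}\to H(K)$, with $H$ as required.

If $\rho(g)=1$, then $u(gb)=u(b)$, so $\pi(g)\in\acl_0(M)$ by Lemma \ref{free}(3). The type-definable set $\pi(\ker\rho)$ is therefore small, hence finite.
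\end{proof}

\section{Arbitrary theories}

Without NIP there may be no type as in Fact \ref{generic}, and we recover the action from a measure. Fix a left-invariant Keisler measure $\mu$ on $G$. Keisler measures are viewed as regular Borel measures on the spaces $S_G(M)$. A statement holds for \emph{almost all} $x\in G$ if, for some $M$, it holds whenever $\tp_1(x/M)$ avoids a given $\mu$-null set. This notion is preserved by left translations and finite conjunctions, and such a statement holds for at least one $x$.

\subsection{Wide types and good types}

\begin{defi}
A definable set $D\subseteq G$ is \emph{wide} if $\nu_D(D)>0$ for some left-invariant Keisler measure $\nu_D$, which we fix. A partial type is wide if all its definable supersets are, and $b\in G(\cU')$ is wide if $\tp_1(b/\cU)$ is. For a wide type $p\in S_G(M)$, let $\St(p)$ be the set of $g\in G$ such that $b$ and $gb$ both realize $p$ for some wide $b$.
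\end{defi}

The definable sets which are not wide form a proper ideal, invariant under left translations and under $\Aut(\cU/M)$. In particular, every wide partial type has a wide realization, and $\St(p)$ is symmetric and $M$-invariant.

Let $G^{000}_M$ be the subgroup generated by the elements $a^{-1}a'$, or equivalently $a'a^{-1}$, with $a\equiv_M a'$. It is a normal subgroup of bounded index, contained in $G^{00}_M$ (see \cite{Gis11}).

\begin{lemma}\label{thick}
Let $p\in S_G(M)$ be wide. If $(g_i)_{i<\omega}$ is an $M$-indiscernible sequence in $G$, then $g_0^{-1}g_1\in\St(p)$. Moreover, $\St(p)$ generates $G^{000}_M$.
\end{lemma}

\begin{proof}
For $D\in p$, the sets $g_iD$ have the same positive $\nu_D$-measure, so two of them have a wide intersection. By indiscernibility, $g_0D\cap g_1D$ is wide. Thus $g_0p\cap g_1p$ has a wide realization $b'$, and $b=g_1^{-1}b'$ shows that $g_0^{-1}g_1\in\St(p)$.

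If $a\equiv_M a'$, realizing a coheir of their type gives $d$ such that $(a,d)$ and $(a',d)$ both start $M$-indiscernible sequences. Hence $a^{-1}a'\in\St(p)^2$. Conversely, $\St(p)\subseteq pp^{-1}\subseteq G^{000}_M$.
\end{proof}

The next definition records what the type of $b$ over $M$ says about $\pi(x^{-1}b)$.

\begin{defi}
Let $b\in G(\cU')$ and $x\in G$. Consider the pairs $(f,\psi)$, where $f$ is $M$-definable and $\psi$ is an $\cL_0(K)$-formula, such that $\psi(f(y),\pi(x^{-1}y))$ holds for all $y\models\tp_1(b/M)$. Let $Z_M(b,x)$ be the intersection of the sets $\psi(f(b),\cC)$ over all such pairs.
\end{defi}

\begin{lemma}\label{Z}
\begin{enumerate}
\item We have $\pi(x^{-1}b)\in Z_M(b,x)\subseteq\theta(\pi(b),\pi(x),\cC)$.
\item If $M\preceq M'$, then $Z_{M'}(b,x)\subseteq Z_M(b,x)$. If $g\in G(M)$, then $Z_M(gb,gx)=Z_M(b,x)$.
\item If $b$ is free over $M$, then $|Z_M(b,x)|$ is a Borel function of $\tp_1(x/M)$, and this function depends only on $\tp_1(b/M)$.
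\end{enumerate}
\end{lemma}

\begin{proof}
Point 1 follows from \eqref{theta}. Point 2 follows from the definition, replacing $f(y)$ by $f(gy)$ for the second assertion. For point 3, the sets being intersected are closed under finite intersections. So, by compactness, $|Z_M(b,x)|\leq k$ if and only if, for some $M$-definable $f$, some $D\in\tp_1(b/M)$ and some $\cL_0$-formula $\psi$, there is $w\in K$ with
\[
\forall y\in D\ \ \psi(f(y),\pi(x^{-1}y),w)\qquad\text{and}\qquad|\psi(f(b),\cC,w)|\leq k.
\]
By Lemma \ref{free}(1), the last condition on $w$ is $M$-definable and depends only on $\tp_1(b/M)$. Hence $|Z_M(b,x)|\leq k$ is an open condition on $\tp_1(x/M)$.
\end{proof}

\begin{defi}
Let $p\in S_G(M)$ be wide. An \emph{extension} of $p$ is a wide type containing $p$, over some $M'\succeq M$. We call $p$ \emph{settled} if all its wide realizations are free over $M$; its extensions are then settled. For settled $p$, and wide $M$-definable $D$, put
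\[
\Phi(p)=\int|Z_M(b,x)|\,d\mu(x),\qquad\Phi_D(p)=\nu_D(pD),
\]
where $b$ is any wide realization of $p$. These numbers can only decrease under extension. We call $p$ \emph{good} if it is settled, and if $\Phi$ and all the $\Phi_D$ with $D\in p$ are constant on the extensions of $p$.
\end{defi}

\begin{lemma}\label{exists}
Every wide type has a good extension.
\end{lemma}

\begin{proof}
The union of a chain of wide types is wide. If a type is not settled, it has an extension in which the $T_0$-type of the image under $\pi$ forks. By local character, this can be repeated fewer than $(|\cL_0|+\aleph_0)^+$ times, so we may start from a settled type $p_0$.

Let $\Psi$ be $\Phi$ or some $\Phi_D$. Choose an extension $p_{i+1}$ of $p_i$ such that $\Psi(p_{i+1})$ is within $2^{-i}$ of the infimum of $\Psi$ on the extensions of $p_i$. Then $\Psi$ is constant on the extensions of $\bigcup_ip_i$. Do this successively for $\Phi$ and for all $\Phi_D$ with $D\in p_0$, and repeat the whole process $\omega$ times.
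\end{proof}

\begin{lemma}\label{good}
Let $p\in S_G(M)$ be good.
\begin{enumerate}
\item If $b$ is wide, $g\in G$, and $b,gb\models p$, then $Z_M(b,x)=Z_M(gb,gx)$ for almost all $x$.
\item We have $G^{000}_M=G^{00}_M$, and $p$ is generating.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $b,g$ as in point 1, take $M'\succeq M$ containing $g$, and let $p'=\tp_1(b/M')$. Both $p'$ and $gp'$ are extensions of $p$, so $\Phi(p')=\Phi(p)=\Phi(gp')$. By Lemma \ref{Z}(2), for almost all $x$,
\[
Z_M(b,x)=Z_{M'}(b,x)=Z_{M'}(gb,gx)=Z_M(gb,gx).
\]
This proves point 1.

Now let $D\in p$. The set $gp'D$ is contained in both $pD$ and $gpD$, and all three have the same $\nu_D$-measure. So $gpD$ and $pD$ differ by a $\nu_D$-null set. This holds for all $g\in\St(p)$, hence for all $g\in G^{000}_M$ by Lemma \ref{thick}. As $\nu_D(pD)\geq\nu_D(D)>0$, the sets $gpD$ and $pD$ meet, that is, $g\in pDD^{-1}p^{-1}$. By compactness, $G^{000}_M\subseteq p\,p\,p^{-1}p^{-1}$. The reverse inclusion holds because $G^{000}_M$ is normal and contains $pp^{-1}$. So $G^{000}_M$ is type-definable and equals $G^{00}_M$. It is generated by $\St(p)$, and wide realizations of $p$ are free, so $p$ is generating.
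\end{proof}

\subsection{Construction of the action}

\begin{proof}[Proof of Theorem \ref{general}]
Let $p\in S_G(M)$ be good, with a wide realization $b_0$. Put $\alpha=\pi(b_0)$ and $Z(x)=Z_M(b_0,x)$. Consider the group
\[
\Gamma=\{(g,\sigma)\in G\times\Aut(\cC/K):\sigma(Z(x))=Z(gx)\text{ for almost all }x\}.
\]
Let $\Sigma$ be its second projection, and let $\Sigma_1=\{\sigma:(1,\sigma)\in\Gamma\}$, a normal subgroup of $\Sigma$.

\begin{claim}
There is a finite tuple $c$, fixed by $\Sigma_1$, such that $\alpha\in\acl_0(Kc)$ and $\Sigma$ preserves $\dcl_0(Kc)$.
\end{claim}

\begin{proof}
Suppose that $\sigma(Z(x))=Z(gx)$, and pick $z_0\in Z(x)$. By Lemma \ref{Z}(1), both $\theta(\sigma\alpha,\pi(x),\sigma z_0)$ and $\theta(\alpha,\pi(gx),\sigma z_0)$ hold. So $\sigma\alpha$ satisfies
\[
\exists z\ \bigl(\theta(y,\pi(x),z)\wedge\theta(\alpha,\pi(gx),z)\bigr),
\]
a formula over $K\alpha$ with at most $n^2$ solutions. Hence, for all $\sigma\in\Sigma$, the tuple $\sigma\alpha$ has at most $n^2$ conjugates over $K\alpha$. Also, the same $x$ works for any finitely many elements of $\Sigma_1$, so $|\Sigma_1\alpha|\leq n^2$.

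Let $\beta$ be the code of $\Sigma_1\alpha$. Then $\alpha$ has at most $n^2$ conjugates over $K\beta$. For $\sigma\in\Sigma$, the tuple $\sigma\beta$ codes a subset of $\Sigma\alpha$ of size at most $n^2$. So the number of its conjugates over $K\beta$ is bounded independently of $\sigma$. Apply Lemma \ref{closure} to $X=\Sigma\beta$ to get $c$. By normality, $\Sigma_1$ fixes $X$ pointwise, so it fixes $c$.
\end{proof}

An automorphism over $K$ which fixes $f(b_0)$ for all $M$-definable $f$ preserves each $Z(x)$. It thus lies in $\Sigma_1$ and fixes $c$. Hence $c=u(b_0)$, where $u$ is an $M$-definable function followed by a $K$-definable function of $T_0$. Choose $M'\succeq M$, containing a realization $a$ of $p$, such that $u$ is $M'$-definable and $\alpha\in\acl_0(M',c)$. By Lemma \ref{free}(1), $q=\tp_0(c/K)$ is stationary and definable over $M'$.

For $(g,\sigma)\in\Gamma$, let $\rho(g)\in\Bir(q)$ be the $K$-definable germ sending $c$ to $\sigma^{-1}c$. It depends only on $g$, as $\Sigma_1$ fixes $c$. If $(h,\tau)\in\Gamma$ as well, then
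\[
\rho(gh)(c)=\tau^{-1}\bigl(\rho(g)(c)\bigr)=\rho(g)(\tau^{-1}c)=\rho(g)\rho(h)(c).
\]
So $\rho$ is a homomorphism on the first projection of $\Gamma$.

\begin{claim}\label{formula}
Let $b$ be a wide realization of $p$. Then $\pi(b)\in\acl_0(M',u(b))$. If $g\in G$ and $gb\models p$, then $\rho(g)$ is defined and $\rho(g)(u(b))=u(gb)$.
\end{claim}

\begin{proof}
By Lemma \ref{free}(1), some $\iota\in\Aut(\cC/K)$ sends $f(b)$ to $f(b_0)$ for all $M$-definable $f$. It sends $\pi(b)$ to $\alpha$, $u(b)$ to $c$, and $Z_M(b,x)$ to $Z(x)$ for all $x$. This gives the first assertion. Choose $\iota'$ in the same way for $gb$. By Lemma \ref{good}(1), $(g,\iota'\iota^{-1})\in\Gamma$. So $\rho(g)(c)=\iota\iota'^{-1}(c)=\iota(u(gb))$, and we apply $\iota^{-1}$.
\end{proof}

Thus $\rho$ is defined on $\St(p)$, where Claim \ref{formula} describes it in a way that is invariant under $\Aut(\cU/M')$. Since $\St(p)$ generates $G^{00}_M$, the homomorphism $\rho$ is defined on $G^{00}_M$ and commutes there with $\Aut(\cU/M')$. The partial type $a^{-1}p$ is wide and contained in $G^{00}_M$. By Lemma \ref{exists}, it extends to a good type over some $M''\succeq M'$, and this type is generating by Lemma \ref{good}(2). By Proposition \ref{germs}, $\rho$ restricts to an $M''$-definable homomorphism $G^{00}_{M''}\to H(K)$, with $H$ as required.

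Suppose that its kernel has infinite image under $\pi$. Then the kernel contains an $M''$-indiscernible sequence $(g_i)_{i<\omega}$ with the $\pi(g_i)$ pairwise distinct. By Lemma \ref{thick}, $g=g_0^{-1}g_1$ lies in $\St(p)$, and $\rho(g)=1$. Claim \ref{formula} and Lemma \ref{free}(3) give $\pi(g)\in\acl_0(M'')$. Then $\pi(g_1)\in\acl_0(M'',\pi(g_0))$ by Lemma \ref{alg}, which contradicts indiscernibility.
\end{proof}

\section{Auxiliary sorts and algebraically bounded fields}

It remains to deduce (H2$^+$) from (H2). If the sorts outside $\cS$ are imaginary sorts over $\cS$, then $M\subseteq\dcl_1(M\cap K)$ and there is nothing to prove. The following lemma covers the other cases of Theorem \ref{main} and Corollary \ref{fields}.

\begin{lemma}\label{sorts}
Suppose that $T_1$ is NIP, or that $T_1$ is $\NTP$ and $T_0=\mathrm{ACF}$. Then {\rm(H2)} implies {\rm(H2$^+$)}.
\end{lemma}

\begin{proof}
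Suppose that $c\in\acl_1(Ma)\setminus\acl_0(Ma)$, for an element $c$ and a finite tuple $a$ of $K$. Choose a formula $\varphi(e,a,z)$ satisfied by $c$, with $e\in M$, such that every instance $\varphi(e',a',z)$ has at most $k$ solutions. Let $(a_i,c_i)_{i<\ell}$ be a coheir sequence in $\tp_1(ac/M)$, of arbitrary finite length. It is independent over $M$ in the sense of $T_0$. So no $c_i$ is algebraic over the other entries in $T_0$, nor in $T_1$ by (H2).

Given $J\subseteq\ell$, replace each $c_i$ with $i\in J$, in turn, by a $T_1$-conjugate over the other current entries which does not satisfy $\varphi(e,a_i,z)$. The type of the sequence over $\emptyset$ is unchanged. Hence there is $e_J$ such that $\varphi(e_J,a_i,c_i)$ holds exactly for $i\notin J$. So $\varphi$ has IP.

If $T_0=\mathrm{ACF}$, instead replace each $c_i$, in turn, by an infinite row $(c_{ij})_{j<\omega}$ of $T_1$-conjugates over the other current entries, algebraically independent over those entries. This is possible by (H2), since $c_i$ remains transcendental over them. Every choice of one element in each row has the same type as $(c_i)_{i<\ell}$ over the $a_i$. So the array $\varphi(y,a_i,c_{ij})$ has consistent paths and $(k+1)$-inconsistent rows, and $\varphi$ has $\mathrm{TP}_2$.
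\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
Take $T_0=\mathrm{ACF}$. Then (H1) says that the field is perfect, and (H2$^+$) holds by the above. Theorem \ref{general} gives a small $M\preceq N$, a group $H$ definable in ACF over $K(M)$, and an $M$-definable homomorphism $\rho:G^{00}_M\to H$ with kernel blind to $K$. As $G^{00}_M$ has no proper $M$-type-definable subgroup of finite index, we may replace $H$ by its connected component. By the Weil--Hrushovski theorem, a connected group definable in ACF over a perfect field is definably isomorphic, over that field, to an algebraic group (see \cite[Section 4]{Pil98}). It remains to restrict $\rho$ to $G^{00}_N\leq G^{00}_M$.
\end{proof}

\end{document}
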